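\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[left=25mm,right=25mm,top=35mm,bottom=38mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[bookmarksnumbered=true]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Nm}{Nm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
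\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Endomorphisms and log canonicity]
{On endomorphisms and log canonicity in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polarized endomorphisms, log canonical singularities,
wild ramification, divisorial valuations, varieties of Calabi--Yau type}

\begin{document}
\begin{abstract}
In characteristic zero, theorems of Wahl and of Broustet--H\"oring
deduce log canonicity from the existence of a suitable endomorphism.
We determine what becomes of these theorems in characteristic $p>0$.
Both fail in every characteristic, even for polarized endomorphisms of
degree prime to $p$: in each dimension at least two we construct a
$\Q$-factorial Fano variety which has such endomorphisms and whose only
singular point is not log canonical.

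We then show that the failure is governed by a congruence. A normal
$\Q$-Gorenstein variety with isolated singularities is log canonical if
it has a finite endomorphism whose degree is neither $0$ nor $1$ modulo
$p$. For $p\geq5$, every other degree occurs for a separable endomorphism
of one non-log-canonical surface. For arbitrary $\Q$-Gorenstein
singularities and in every dimension, we prove that a tame int-amplified
endomorphism forces log canonicity. Neither result uses resolution of
singularities or the minimal model program.

Finally, we construct smooth rational varieties with separable polarized
endomorphisms which are not of Calabi--Yau type. Thus the analogue of the
Broustet--Gongyo conjecture is false in every positive characteristic.
We do not decide the case of a smooth variety with an endomorphism of
degree prime to $p$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

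A basic question about a variety with a noninvertible finite endomorphism
is how singular it can be. The answer matters for classification, since
the equivariant minimal model program requires mild singularities as its
input. In characteristic zero, Wahl~\cite{Wahl} proved that a normal
surface with such an endomorphism is log canonical. The same holds for
isolated $\Q$-Gorenstein singularities in any dimension
\cite{BdFF,Fulger}. Broustet and H\"oring~\cite{BH} proved log canonicity
for every normal projective $\Q$-Gorenstein variety with a polarized
endomorphism. Broustet and Gongyo~\cite{BG} conjectured that a normal
complex projective variety with a polarized endomorphism is moreover of
Calabi--Yau type.

In characteristic $p$, every projective variety defined over a finite
field has a polarized Frobenius endomorphism, so an additional hypothesis
is needed. The usual candidates are that the endomorphism be separable,
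that its degree be prime to $p$, or that its Galois closure have degree
prime to $p$. The first two allow wild ramification. A preimage of a
divisor of negative log discrepancy may then have positive log
discrepancy, and the arguments from characteristic zero break down at
their first step. The third hypothesis removes this difficulty, but the
proof in \cite{BH} also uses log canonical models, whose existence is
not known in general in characteristic $p$.

We decide the question of log canonicity under each of the three
hypotheses. For polarized endomorphisms, the third suffices in every
dimension and the first two do not. Nevertheless, a degree prime to $p$
imposes a strong restriction, which for isolated singularities leaves
only one residue class of degrees.

\subsection{The main theorems}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$,
and varieties and morphisms are over $k$. A variety $X$ is
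\emph{$\Q$-Gorenstein} if it is normal and $K_X$ is $\Q$-Cartier. We write
$\Nlc(X)$ for the union of the centers of the divisors of negative log
discrepancy. All endomorphisms are finite and surjective. An endomorphism
$f$ of a projective variety is \emph{$q$-polarized} if $f^*H\sim qH$ for
an ample Cartier divisor $H$ and an integer $q>1$. More generally, it is
\emph{int-amplified} if $f^*H-H$ is ample for some ample Cartier
divisor $H$.

\begin{theorem}\label{thm:main}
Let $X$ be a $\Q$-Gorenstein variety which has isolated singularities or
admits a log resolution. Let $f\colon X\to X$ be an endomorphism of degree
prime to $p$. Then $f$ permutes the irreducible components of $\Nlc(X)$.
For each component $Z$, the morphism $f$ is \'etale at the generic point
of $Z$, and
\begin{equation}\label{eq:congruence}
 \deg f\equiv\deg\bigl(f|_Z\colon Z\to f(Z)\bigr)\pmod p.
\end{equation}
In particular, if $X$ has isolated singularities and
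$\deg f\not\equiv1\pmod p$, then $X$ is log canonical.
\end{theorem}

Here $X$ need not be proper, and $f$ may be wildly ramified. The theorem
applies to every quasi-projective $\Q$-Gorenstein threefold by
\cite{CP}. The next result makes no assumption on the singular locus or
on resolutions.

\begin{definition}\label{def:tame}
A separable endomorphism $f$ of $X$ is \emph{tame over} a closed subset
$W$ if every divisorial valuation centered in $W$ is tamely ramified in
the extension $k(X)/f^*k(X)$. That is, all its extensions have
ramification index prime to $p$ and separable residue-field extension.
We call $f$ \emph{tame} if it is tame over $X$.
\end{definition}

A separable endomorphism whose Galois closure has degree prime to $p$
is tame.

\begin{theorem}\label{thm:tame}
Let $X$ be a projective $\Q$-Gorenstein variety with an int-amplified
endomorphism which is tame over $\Sing X$. Then $X$ is log canonical.
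\end{theorem}

A normal projective variety $X$ is \emph{of Calabi--Yau type} if there is
an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is log canonical
and $K_X+\Delta\equiv0$.

\begin{theorem}\label{thm:examples}
The following hold for every prime $p$.
\begin{enumerate}
\item[(i)] Let $n\geq2$ and let $b>2n$ be a power of $p$. There is a normal
 projective $\Q$-factorial rational $n$-fold $X$, with $-K_X$ ample, whose
 only singular point is not log canonical. It has a separable endomorphism
 of every degree $d\equiv0,1\pmod b$, and a separable $q$-polarized
 endomorphism for every $q>1$ with $q\equiv0,1\pmod b$.
\item[(ii)] For every $n\geq3$, there is a smooth projective rational
 $n$-fold which has a separable polarized endomorphism and is not of
 Calabi--Yau type.
\end{enumerate}
\end{theorem}

Taking $n=2$ and $b=p$ in (i), and comparing with
Theorem~\ref{thm:main}, we obtain the exact range of degrees in which
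Wahl's theorem survives.

\begin{corollary}\label{cor:degrees}
Let $p\geq5$ and $d\geq2$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Every $\Q$-Gorenstein variety with isolated singularities and
 a separable endomorphism of degree $d$ is log canonical.
\item[(ii)] One has $d\not\equiv0,1\pmod p$.
\end{enumerate}
\end{corollary}

\subsection{Relation to previous work}

In characteristic zero, Broustet--H\"oring~\cite{BH} show that, after
passing to an iterate, each component $Z$ of $\Nlc(X)$ is totally
invariant and satisfies $\deg f=\deg f|_Z$. They use the log canonical
models of Odaka--Xu~\cite{OX}. Meng~\cite{Meng} extends the resulting log
canonicity theorem to int-amplified endomorphisms. In characteristic $p$
both total invariance and the equality of degrees fail, and
\eqref{eq:congruence} replaces the latter. The action of an endomorphism
on valuations was used to study singularities by Favre~\cite{Favre} and
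Boucksom--de Fernex--Favre~\cite{BdFF}, and we adopt that point of view.

The closest result in positive characteristic is due to
Cascini--Meng--Zhang~\cite{CMZ}, who prove log canonicity for surfaces
when the Galois closure has degree prime to $p$. As far as we know, the
higher-dimensional case and the necessity of this hypothesis had not been
settled. Kawakami--Totaro~\cite{KT} assume only that the degree is prime
to $p$. They prove that a strongly $F$-regular Fano variety with such an
int-amplified endomorphism is globally $F$-regular.
Theorem~\ref{thm:examples}(i) shows that their hypothesis on the
singularities cannot be omitted.

The variety in Theorem~\ref{thm:examples}(i) is a wild quotient of a
product of curves. Such quotients are studied by
Lorenzini~\cite{Lorenzini}, and it is known that wild quotient
singularities need not be log canonical~\cite{Yasuda}. The point here is
that the quotient has endomorphisms of degree prime to $p$.
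Part~(ii) contrasts with Yoshikawa's proof~\cite{Yoshikawa} of the
Broustet--Gongyo conjecture for smooth complex varieties. The use of
Artin--Schreier maps to produce separable endomorphisms of non-toric
rational surfaces goes back to Nakayama~\cite{Nakayama}.

\subsection{Outline of the proofs}

Write $A$ for the log discrepancy. If a divisorial valuation $w$ is a
tame preimage of $v$ under $f$, then $A(w)\leq A(v)$. A valuation with
$A(v)<0$ therefore passes its negativity to all its iterated tame
preimages. On the other hand, a negative log discrepancy forces vanishing
along the singular locus. Hence these preimages stay bounded away from
zero on a fixed ideal.

For Theorem~\ref{thm:main}, we follow one backward orbit. Local degrees
add up to $\deg f$, so at every step some preimage is tame. This gives
the permutation of the components. At the generic point of a component,
the lower bound along the orbit and Izumi's inequality give
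\[
 \ord(g^m(h))\leq B\,\ord(h)\qquad\text{for all }m\geq0,
\]
where $g$ is the return map on the strictly henselian local ring and $B$
is independent of $h$. A noninvertible $g$ cannot satisfy this estimate.
Thus the local degree at that point is one. All other points of its fiber
have local degree divisible by $p$, and the congruence follows.

For Theorem~\ref{thm:tame}, we average over all backward orbits. The
average value on a fixed divisor is the value of $v$ on a normalized norm
of that divisor. The numerical class of this norm tends to zero, which is
incompatible with the lower bound.

\subsection{Organization}

Section~\ref{sec:preliminaries} collects the facts on discrepancies and
local degrees. The singular counterexamples are in
Section~\ref{sec:quotient}. Section~\ref{sec:ramification} produces tame
preimages. Theorems~\ref{thm:main} and~\ref{thm:tame} are proved in
Sections~\ref{sec:proof} and~\ref{sec:tame}. The smooth counterexamples
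are in Section~\ref{sec:smooth}, and Section~\ref{sec:questions} states
what remains open.

\section{Preliminaries and conventions}\label{sec:preliminaries}

\subsection{Valuations and log discrepancies}

Let $X$ be a $\Q$-Gorenstein variety of dimension $n$. A \emph{divisorial
valuation} over $X$ is a valuation $v=c\,\ord_E$, where $c\in\Q_{>0}$ and
$E$ is a prime divisor on a normal variety mapping birationally to $X$.
We say that $v$ is \emph{centered at} the image of the generic point of
$E$. The value of $v$ on an ideal sheaf or a $\Q$-Cartier divisor is
computed at this point. For any nonzero rational $n$-form $\omega$, the
log discrepancy is
\begin{equation}\label{eq:A}
 A(v)=c\bigl(1+\ord_E(\omega)\bigr)-v(\dv_X\omega).
\end{equation}
It does not depend on $\omega$. The variety $X$ is log canonical if
$A(v)\geq0$ for all $v$; see \cite{Kollar}.

Let $f$ be a separable endomorphism of $X$. A \emph{preimage} of $v$ is a
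valuation $w$ of $k(X)$ with $w\circ f^*=v$. It is again a divisorial
valuation over $X$. We write $[w:v]$ for the product of the ramification
index and the residue degree. For a discrete valuation and a finite
separable extension, these numbers add up to the degree
\cite[Chapter~I, \S4]{Serre}. Thus
\begin{equation}\label{eq:fundamental}
 \sum_{w\circ f^*=v}[w:v]=\deg f.
\end{equation}
If $p\nmid[w:v]$, then $w$ is tame over $v$.

\subsection{Lower bounds for log discrepancies}

\begin{lemma}\label{lem:nash}
Suppose that $rK_X$ is Cartier, with $r>0$. There is an ideal sheaf
$\fn\subset\cO_X$, trivial on the smooth locus, such that
$A(v)\geq-v(\fn)/r$ for every divisorial valuation $v$ over $X$.
\end{lemma}
\begin{proof}
Define $\fn$ by requiring that the image of
$(\Omega^n_X)^{\otimes r}\to\cO_X(rK_X)$ be $\fn\cdot\cO_X(rK_X)$.
Let $E$ be a prime divisor on a normal model. Since $k$ is perfect, the
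model is smooth at the generic point of $E$, and local sections of
$(\Omega^n_X)^{\otimes r}$ pull back to regular pluricanonical forms
there. This says that $r(A(\ord_E)-1)+\ord_E(\fn)\geq0$.
\end{proof}

In particular, a valuation with $A(v)<0$ is centered in $\Sing X$.

\begin{lemma}\label{lem:bound}
Suppose that $X$ has isolated singularities or admits a log resolution.
Then $\Nlc(X)$ is closed. If $x$ is the generic point of one of its
components, then some valuation with $A(v)<0$ is centered at $x$, and
there is $C>0$ such that
\begin{equation}\label{eq:bound}
 A(v)\geq-C\,v(\fm_x)
 \qquad\text{for every divisorial valuation $v$ centered at $x$}.
\end{equation}
\end{lemma}
\begin{proof}
If the singularities are isolated, then $\Nlc(X)$ is finite and $\fn_x$
contains a power of $\fm_x$. Lemma~\ref{lem:nash} gives \eqref{eq:bound}.

Otherwise, let $\rho\colon Y\to X$ be a log resolution and write
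$K_Y+\sum a_jE_j=\rho^*K_X$. The pair $(Y,\sum E_j)$ is log canonical, so
\[
 A(v)\geq-\sum_{a_j>1}(a_j-1)\,v(E_j).
\]
Hence $\Nlc(X)=\bigcup_{a_j>1}\rho(E_j)$. If $I$ is the ideal of this
closed set, then $I\cO_Y\subset\cO_Y(-E_j)$ whenever $a_j>1$, and so
$v(E_j)\leq v(I)$. Since $I_x=\fm_x$, we obtain \eqref{eq:bound}.

In either case, $x$ lies in the center of a divisor of negative log
discrepancy. That center is irreducible and contained in $\Nlc(X)$, so
$x$ is its generic point.
\end{proof}

\subsection{Strict henselizations and local degrees}

For a point $x\in X$, not necessarily closed, let $S_x$ be a strict
henselization of $\cO_{X,x}$. It is an excellent normal local domain with
maximal ideal $\fm_xS_x$.

Let $v$ be a divisorial valuation centered at $x$. A \emph{lift} of $v$
is an extension $v'$ to $\Frac S_x$ whose valuation ring dominates $S_x$.
The ring $\cO_v\otimes_{\cO_{X,x}}S_x$ is ind-\'etale over $\cO_v$ and has
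fraction field $\Frac S_x$. The lifts correspond to its primes lying over
the maximal ideals of both factors. Consequently lifts exist, and each
lift has the same value group as $v$ and a separable algebraic
residue-field extension.

Let $f$ be an endomorphism. Its pullback to $\Spec S_x$ is a disjoint
union of schemes $\Spec S_y$, where each $y\in f^{-1}(x)$ occurs
$[\kappa(y):\kappa(x)]_{\mathrm{sep}}$ times. The maps $S_x\to S_y$ are
finite, local and injective. Put
\[
 \mu_f(y)=[\Frac S_y:\Frac S_x].
\]
Comparing generic ranks gives
\begin{equation}\label{eq:local-degrees}
 \deg f=\sum_{f(y)=x}[\kappa(y):\kappa(x)]_{\mathrm{sep}}\;\mu_f(y).
\end{equation}
The local degree $\mu_f$ is multiplicative under composition. Since $S_x$
is normal, $\mu_f(y)=1$ if and only if $S_x\to S_y$ is an isomorphism,
that is, if and only if $f$ is \'etale at $y$.

\section{Counterexamples in every positive characteristic}\label{sec:quotient}

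\subsection{Construction and statement}

Fix $n\geq2$ and a power $b>1$ of $p$. The additive group $G=\F_b$ acts on
$P=(\PP^1)^n$ by simultaneous translation:
\[
 a\cdot(x_1,\ldots,x_n)=(x_1+a,\ldots,x_n+a).
\]
Let $\pi\colon P\to X=P/G$ be the quotient, and put
$z=\pi(\infty,\ldots,\infty)$.

\begin{proposition}\label{prop:quotient}
The variety $X$ is normal, projective, $\Q$-factorial and rational. It is
smooth away from $z$, and $-K_X$ is ample. There is a divisorial valuation
$v$ centered at $z$ with
\[
 A(v)=-1+\frac{2n}{b}.
\]
If $d_1,\ldots,d_n$ are positive integers, each congruent to $0$ or $1$
modulo $b$, then $X$ has a separable endomorphism of degree
$d_1\cdots d_n$. When all $d_i$ equal $q>1$, this endomorphism is
$q$-polarized.
\end{proposition}

Theorem~\ref{thm:examples}(i) follows by taking $b>2n$ and the tuples
$(d,1,\ldots,1)$ and $(q,\ldots,q)$.

A quotient of a smooth projective variety by a finite group is normal,
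projective and $\Q$-factorial. The action is free at every point with a
finite coordinate, so $\pi$ is \'etale over $X\setminus\{z\}$. As
$n\geq2$, it follows that $\pi^*K_X=K_P$, and $-K_X$ is ample. The
functions
\[
 t=x_1^b-x_1,\qquad s_i=x_i-x_1\quad(2\leq i\leq n)
\]
are invariant and generate a subfield of index $b$ in $k(P)$. Hence
$k(X)=k(t,s_2,\ldots,s_n)$.

\subsection{A negative log discrepancy}

Put $\omega=dt\wedge ds_2\wedge\cdots\wedge ds_n$, and let
$L_i=(x_i=\infty)\subset P$. Since $dt=-dx_1$, we have
$\pi^*\omega=-dx_1\wedge\cdots\wedge dx_n$. The map $\pi$ is \'etale in
codimension one, so
\[
 \pi^*\dv_X\omega=\dv_P(\pi^*\omega)=-2(L_1+\cdots+L_n).
\]
Let $E$ be the divisor $(t=\infty)$ on $\PP^1_t\times\A^{n-1}_s$, and let
$v=\ord_E$. This valuation has a center on $X$ by properness, and
$\ord_E(\omega)=-2$. If $\tilde v$ extends $v$ to $k(P)$, then
$\tilde v(t)=-1$ forces $\tilde v(x_1)=-1/b$. Since $\tilde v(s_i)=0$,
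we have $\tilde v(x_i)=-1/b$ for every $i$. Thus $v$ is centered at $z$
and $\tilde v(L_i)=1/b$. Formula~\eqref{eq:A} gives
\[
 A(v)=1-2+\frac{2n}{b}.
\]

\subsection{The endomorphisms}

Choose $c\in k\setminus\{0,1\}$. Define self-maps of $\PP^1$ by
$g_1(x)=x$ and, for $r\geq1$,
\[
 g_{rb+1}(x)=x+\frac1{(x^b-x)^r},\qquad
 g_{rb}(x)=x+c\,(x^b-x)^r.
\]
Each $g_d$ has degree $d$ and satisfies $g_d(x+a)=g_d(x)+a$ for $a\in G$.
The map $g_{rb+1}$ is separable because its degree is prime to $p$. The
map $g_{rb}$ is separable because its derivative $1-cr(x^b-x)^{r-1}$ is
nonzero.

The product $F=g_{d_1}\times\cdots\times g_{d_n}$ commutes with $G$.
It therefore descends to an endomorphism $f$ of $X$ with
$f\circ\pi=\pi\circ F$. This identity shows that $f$ is separable of
degree $d_1\cdots d_n$. If all $d_i$ equal $q$, then $F^*K_P\sim qK_P$,
so $\pi^*(f^*K_X-qK_X)\sim_\Q0$. Pushing forward by $\pi$ gives
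$f^*K_X\sim_\Q qK_X$. A sufficiently divisible multiple of $-K_X$ then
polarizes $f$. This proves Proposition~\ref{prop:quotient}.

\subsection{Where the ramification is wild}

Suppose that $b>2n$ and that all $d_i$ equal $b+1$. The degree $(b+1)^n$
is prime to $p$. Since $g_{b+1}$ is unramified at infinity, $f$ fixes $z$
and is \'etale there. The other points of $f^{-1}(z)$ are smooth, and
their local degrees are divisible by $b$. Thus $\Nlc(X)=\{z\}$ is not
totally invariant under any iterate. Theorem~\ref{thm:main} and its proof
show that this pattern is forced: there is one \'etale branch, and all
other branches have local degree divisible by $p$.

\section{Ramification and tame preimages}\label{sec:ramification}

In this section $X$ is $\Q$-Gorenstein and $f$ is a separable
endomorphism. The ramification divisor $R_f$ is defined by
$\dv_X(f^*\omega)=f^*\dv_X\omega+R_f$. It is effective and $\Q$-Cartier.

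\subsection{The discrepancy formula}

The following comparison is a form of the Hurwitz formula. See
\cite[Section~2.3]{Kollar} for ramified covers, and
\cite[Proposition~4.2]{HuZong} for the same computation with a wild
different term in the setting of base change over a curve.

\begin{proposition}\label{prop:hurwitz}
Let $v=c\,\ord_E$, and let $w$ be a preimage of $v$ with ramification
index $e$ and different exponent $\delta$. Then
\[
 A(w)+w(R_f)=A(v)+\frac ce\,(\delta+1-e).
\]
If $w$ is tame over $v$, then $A(w)=A(v)-w(R_f)\leq A(v)$.
\end{proposition}
\begin{proof}
Write $w=(c/e)\ord_F$. The valuation rings of $E$ and $F$ are essentially
smooth over $k$, so the different is generated by the Jacobian
determinant. Thus $\ord_F(f^*\omega)=e\ord_E(\omega)+\delta$. Computing
$A(w)$ with the form $f^*\omega$, we find
\[
 A(w)=\frac ce\bigl(1+e\ord_E(\omega)+\delta\bigr)
       -v(\dv_X\omega)-w(R_f),
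\]
which is the stated formula. In the tame case $\delta=e-1$
\cite[Chapter~III, \S6]{Serre}.
\end{proof}

\subsection{Points of local degree prime to \texorpdfstring{$p$}{p}}

\begin{lemma}\label{lem:preimage}
Suppose that $f(y)=x$ and $p\nmid\mu_f(y)$. Let $g\colon S_x\to S_y$ be
the induced homomorphism.
\begin{enumerate}
\item[(i)] The map $g$ induces an isomorphism of residue fields.
\item[(ii)] Let $v$ be a divisorial valuation centered at $x$, with lift
 $v'$. There is a preimage $w$ of $v$ centered at $y$, with a lift $w'$,
 such that $w'\circ g=v'$ and $A(w)\leq A(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\mu=\mu_f(y)$, and let $\kappa$ be the residue field of $S_x$.

(i) Let $h\in S_y$ have residue $\bar h$. Its minimal polynomial $\Phi$
over $\Frac S_x$ has coefficients in $S_x$, by normality. The domain
$S_x[T]/(\Phi)$ is finite over a henselian local ring, hence local.
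Therefore the reduction of $\Phi$ is a power of an irreducible polynomial
over $\kappa$. As $\kappa$ is separably closed, this reduction has only
one root, namely $\bar h$. The characteristic polynomial of $h$ is a power
of $\Phi$, so it reduces to $(T-\bar h)^\mu$. The coefficient of
$T^{\mu-1}$ shows that $\mu\bar h\in\kappa$, and hence $\bar h\in\kappa$.

(ii) The valuation $v'$ is discrete, and $\Frac S_y/\Frac S_x$ is
separable of degree $\mu$. The numbers $[w':v']$, for the extensions $w'$
of $v'$, add up to $\mu$. Choose $w'$ with $p\nmid[w':v']$. Its valuation
ring dominates $S_y$, since $S_y$ is local and finite over $S_x$. The
restriction $w$ of $w'$ to $\Frac\cO_{X,y}=k(X)$ is a preimage of $v$
centered at $y$, and $w'$ is a lift of $w$.

Now $w'$ is tame over $v'$, and $v'$ is unramified over $v$. Thus $w'$ has
ramification index prime to $p$ and separable residue-field extension
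over $v$. Both properties pass to the intermediate valuation $w$.
Proposition~\ref{prop:hurwitz} gives $A(w)\leq A(v)$.
\end{proof}

\section{Proof of the congruence}\label{sec:proof}

\subsection{A criterion for invertibility}

For a nonzero element $h$ of a Noetherian local ring $(S,\fm)$, let
$\ord(h)$ be the largest $j$ with $h\in\fm^j$.

\begin{lemma}\label{lem:invertible}
Let $g$ be a finite injective local endomorphism of a Noetherian local
ring $(S,\fm)$ which is bijective on the residue field. Suppose that there
is a constant $B$ such that
\begin{equation}\label{eq:no-contraction}
 \ord(g^m(h))\leq B\,\ord(h)
 \qquad\text{for all }h\neq0\text{ and all }m\geq0.
\end{equation}
Then $g$ is an isomorphism.
\end{lemma}
\begin{proof}
The map $g$ acts on the finite-dimensional space $V_j=\fm^j/\fm^{j+1}$,
semilinearly with respect to an automorphism of $S/\fm$. The kernels and
images of its powers are therefore subspaces. Fitting's lemma gives
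$V_j=V_j^0\oplus V_j^1$, with $g$ nilpotent on $V_j^0$ and bijective on
$V_j^1$.

Suppose that $V_1^0\neq0$. We claim that for every $j\geq2$ there are
$h\in\fm\setminus\fm^2$ and $m\geq0$ with $g^m(h)\in\fm^j$. For $j=2$
this is the assumption. Given $h$ and $m$ for some $j\geq2$, increase $m$
until the class of $g^m(h)$ in $V_j$ lies in $V_j^1$. There is then
$h'\in\fm^j$ with $g^m(h')\equiv g^m(h)\pmod{\fm^{j+1}}$. The element
$h-h'$ has order one and proves the claim for $j+1$. For $j>B$, the claim
contradicts \eqref{eq:no-contraction}.

Hence $g$ is bijective on $\fm/\fm^2$, and $g(\fm)S=\fm$. Regard $S$ as a
finite module over itself through $g$. Its reduction modulo $\fm$ is the
residue field, which is generated by $1$. Nakayama's lemma shows that $g$
is surjective.
\end{proof}

\subsection{Fixed centers of negative log discrepancy}

We use Izumi's inequality in the following form, due to Rees
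\cite{Rees}; see also \cite{HS}. Let $(S,\fm)$ be an excellent normal local
domain. Let $u$ be a discrete rank-one valuation of $\Frac S$ dominating
$S$, whose residue field has transcendence degree $\dim S-1$ over $S/\fm$.
Then there is a constant $C'$ with
\begin{equation}\label{eq:izumi}
 u(h)\leq C'\ord(h)\qquad\text{for all }0\neq h\in S.
\end{equation}
This applies to every lift of a divisorial valuation centered at $x$,
with $S=S_x$.

\begin{proposition}\label{prop:fixed}
Let $f$ be a separable endomorphism of a $\Q$-Gorenstein variety $X$. Let
$x$ be a point with $f(x)=x$ and $p\nmid\mu_f(x)$, at which
\eqref{eq:bound} holds. If a divisorial valuation of negative log
discrepancy is centered at $x$, then $\mu_f(x)=1$.
\end{proposition}
\begin{proof}
Any two strict henselizations of $\cO_{X,x}$ are isomorphic over
$\cO_{X,x}$. Thus $f^*$ extends to a finite injective local endomorphism
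$g$ of $S=S_x$ of degree $\mu_f(x)$. It is bijective on the residue field
by Lemma~\ref{lem:preimage}(i).

Let $v_0$ be centered at $x$ with $A(v_0)<0$, and choose a lift $v_0'$.
Repeated use of Lemma~\ref{lem:preimage}(ii) gives divisorial valuations
$v_m$ centered at $x$, with lifts $v_m'$, such that
\[
 v_m'\circ g^m=v_0',\qquad A(v_m)\leq A(v_0).
\]
Put $\varepsilon=-A(v_0)/C>0$. By \eqref{eq:bound},
\[
 v_m'(\fm_xS)=v_m(\fm_x)\geq\varepsilon
 \qquad\text{for every }m.
\]
For $0\neq h\in S$, inequality \eqref{eq:izumi} for the single valuation
$v_0'$ now gives
\[
 \varepsilon\,\ord(g^m(h))\leq v_m'(g^m(h))=v_0'(h)\leq C'\ord(h).
\]
Lemma~\ref{lem:invertible} shows that $g$ is an isomorphism.
\end{proof}

\subsection{The permutation and the degree count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The endomorphism $f$ is separable, since its degree is prime to $p$. Let
$N$ be the finite set of generic points of the components of $\Nlc(X)$.
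Let $N_j\subset N$ consist of the points whose closures have
dimension $j$.

Take $x\in N_j$. Call $y\in f^{-1}(x)$ \emph{good} if $p\nmid\mu_f(y)$.
A good point exists by \eqref{eq:local-degrees}. By
Lemmas~\ref{lem:bound} and~\ref{lem:preimage}, every good point is the
center of a valuation of negative log discrepancy, so it lies in
$\Nlc(X)$. Its closure has dimension $j$, because $f$ is finite.

We prove by descending induction on $j$ that all these good points lie in
$N_j$ and that $f$ permutes $N_j$. If a good point $y$ over $x\in N_j$
were not in $N_j$, it would be a specialization of some $y'\in N_{j'}$
with $j'>j$. By induction $f(y')\in N_{j'}$. Then $x$ would be a proper
specialization of a point of $\Nlc(X)$, contrary to $x\in N$. Hence
$y\in N_j$. In particular $N_j\subset f(N_j)$. Since $N_j$ is finite, $f$
permutes it.

It follows that each $x\in N$ has exactly one good preimage, namely its
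preimage in $N$. Thus $p\nmid\mu_f(y)$ for every $y\in N$. Fix $y\in N$
and choose $\ell\geq1$ with $f^\ell(y)=y$. Then
\[
 \mu_{f^\ell}(y)=\prod_{i=0}^{\ell-1}\mu_f(f^i(y))
\]
is prime to $p$. Proposition~\ref{prop:fixed}, applied to $f^\ell$, shows
that this product is one. Hence $f$ is \'etale at $y$, and in particular
$\kappa(y)/\kappa(f(y))$ is separable.

Finally, apply \eqref{eq:local-degrees} at $f(y)$. The point $y$
contributes $[\kappa(y):\kappa(f(y))]$, and every other term is divisible
by $p$. This is \eqref{eq:congruence}. If the singularities are isolated
and $N\neq\emptyset$, then $\kappa(y)=\kappa(f(y))=k$, and the congruence
reads $\deg f\equiv1\pmod p$.
\end{proof}

\begin{remark}
The last assertion of Theorem~\ref{thm:main} needs isolated singularities.
For any $\Q$-Gorenstein variety $Y$, the product $Y\times\PP^1$ has
separable endomorphisms of every degree.
\end{remark}

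\section{Tame int-amplified endomorphisms}\label{sec:tame}

In this section $X$ is projective and $\Q$-Gorenstein of dimension $n$,
and $f$ is a separable int-amplified endomorphism of degree $d$. Pullback
by $f$ is injective on the finite-dimensional space $N^1(X)_{\mathbb R}$,
hence bijective. Let $T$ be its inverse.

\subsection{Averages over preimages}

\begin{lemma}\label{lem:contract}
For every $\xi\in N^1(X)_{\mathbb R}$, one has $T^m\xi\to0$.
\end{lemma}
\begin{proof}
Write $\xi\leq\xi'$ if $\xi'-\xi$ is nef. A class is nef if and only if its
pullback is nef, so $T$ preserves this order. Choose an ample $H$ and
$\lambda>1$ with $\lambda H\leq f^*H$. Then $TH\leq\lambda^{-1}H$. If
$-aH\leq\xi\leq aH$, it follows that
\[
 -aH\leq\lambda^mT^m\xi\leq aH.
\]
The nef cone is closed and contains no line, so this order interval is
bounded.
\end{proof}

Let $D$ be an effective Cartier divisor. Since $f^m$ is finite, every point
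of $X$ has a neighborhood on whose preimage $D$ is principal. The norms of
these local equations define an effective Cartier divisor $\Nm_m(D)$. Put
\[
 D^{(m)}=d^{-m}\Nm_m(D),
\]
and extend this definition to effective $\Q$-Cartier divisors by
homogeneity.

\begin{proposition}\label{prop:average}
One has $D^{(m)}\equiv T^mD$. For every divisorial valuation $v$,
\begin{equation}\label{eq:average}
 v(D^{(m)})=\frac1{d^m}\sum_{w\circ(f^m)^*=v}[w:v]\,w(D),
\end{equation}
and this number tends to zero as $m\to\infty$.
\end{proposition}
\begin{proof}
We may assume that $D$ is Cartier. Equality~\eqref{eq:average} is the
formula for the valuation of a norm \cite[Chapter~I, \S5]{Serre}.

Let $\tau\colon W\to X$ be the normalization of $X$ in a Galois closure of
the extension defined by $f^m$. There are $d^m$ morphisms
$\sigma_i\colon W\to X$ with $f^m\circ\sigma_i=\tau$, and
$\tau^*\Nm_m(D)=\sum_i\sigma_i^*D$. Since $D\equiv(f^m)^*T^mD$, each
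summand is numerically equivalent to $\tau^*T^mD$. Hence
$D^{(m)}\equiv T^mD$.

Write $v=c\,\ord_E$, with $E$ on a normal projective model
$\rho\colon Y\to X$. Let $L$ be ample on $Y$. The divisor
$\rho^*D^{(m)}$ is effective, so
\[
 0\leq\ord_E(D^{(m)})\,(E\cdot L^{n-1})\leq\rho^*(T^mD)\cdot L^{n-1}.
\]
The right side tends to zero by Lemma~\ref{lem:contract}.
\end{proof}

\subsection{Log canonicity}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $r$ and $\fn$ be as in Lemma~\ref{lem:nash}. A nonzero section of a
sufficiently ample twist of $\fn$ defines an effective Cartier divisor $D$
with $\cO_X(-D)\subset\fn$. Then
\begin{equation}\label{eq:D}
 w(D)\geq-rA(w)
\end{equation}
for every divisorial valuation $w$.

Suppose that $A(v)<0$. Then $v$ is centered in $\Sing X$, so all its
preimages are tame. By Proposition~\ref{prop:hurwitz}, their log
discrepancies are at most $A(v)$. They are again centered in $\Sing X$,
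and the argument repeats. Thus every preimage $w$ of $v$ under every
iterate satisfies $A(w)\leq A(v)$. Combining \eqref{eq:D},
\eqref{eq:average} and \eqref{eq:fundamental}, we obtain
\[
 v(D^{(m)})\geq-rA(v)>0\qquad\text{for every }m.
\]
This contradicts Proposition~\ref{prop:average}.
\end{proof}

The same averages produce boundaries which are Calabi--Yau up to an
arbitrarily small error.

\begin{corollary}\label{cor:approximate}
If $f$ is tame, there are effective $\Q$-Cartier divisors $\Delta_m$ such
that $(X,\Delta_m)$ is log canonical and $K_X+\Delta_m\to0$ in
$N^1(X)_{\mathbb R}$.
\end{corollary}
\begin{proof}
Put $\Delta_m=(R_{f^m})^{(m)}$. Since $R_{f^m}\equiv K_X-(f^m)^*K_X$, we
have $K_X+\Delta_m\equiv T^mK_X\to0$. The iterate $f^m$ is tame, so
Propositions~\ref{prop:hurwitz} and~\ref{prop:average} give
\[
 A(v)-v(\Delta_m)=\frac1{d^m}\sum_{w\circ(f^m)^*=v}[w:v]\,A(w).
\]
The right side is nonnegative by Theorem~\ref{thm:tame}.
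\end{proof}

\section{Smoothness and separability do not give Calabi--Yau type}
\label{sec:smooth}

For $b>2n$, the variety of Section~\ref{sec:quotient} is not of
Calabi--Yau type because of its singular point. We now give smooth
examples, for which the obstruction is global.

\subsection{Lifting an Artin--Schreier map}

Let $n\geq3$ and let $q>1$ be a power of $p$. Consider the endomorphism
\[
 \varphi=[\,x_0^q:x_1^q-x_1x_0^{q-1}:\cdots:x_n^q-x_nx_0^{q-1}\,]
\]
of $\PP^n$. It is \'etale on the affine space $x_0\neq0$, hence separable.
Let $\Sigma$ be a set of $\F_q$-points of the hyperplane $\Pi=(x_0=0)$,
and let $\rho\colon X_\Sigma\to\PP^n$ be the blowup of $\Sigma$. Write $H$
for the pullback of the hyperplane class, $E_s$ for the exceptional
divisors, and $E=\sum_{s\in\Sigma}E_s$.

\begin{lemma}\label{lem:lift}
The map $\varphi$ lifts to a separable $q$-polarized endomorphism of
$X_\Sigma$.
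\end{lemma}
\begin{proof}
As sets, $\varphi^{-1}(\Pi)=\Pi$, and on $\Pi$ the map raises the
coordinates to the $q$-th power. Hence $\varphi^{-1}(s)=\{s\}$ for
$s\in\Sigma$. The map $\varphi$ commutes with $\mathrm{GL}_n(\F_q)$ acting
on $x_1,\ldots,x_n$, so to compute near $s$ we may take
$s=[0:1:0:\cdots:0]$. In the coordinates $u_i=x_i/x_1$, the pullback of
$\fm_s$ is generated by
\[
 u_0^q,\qquad u_i^q-u_iu_0^{q-1}\quad(2\leq i\leq n).
\]
These are forms of degree $q$ without a nontrivial common zero. They
therefore generate $\cO(-qE_s)$ on the blowup. By the universal property
of blowing up, $\varphi\circ\rho$ lifts to a morphism
$f\colon X_\Sigma\to X_\Sigma$ with $f^*E_s=qE_s$ and $f^*H\sim qH$.
Thus $f^*$ is multiplication by $q$ on the Picard group. In particular
$f$ is finite and $q$-polarized. It is separable because $\varphi$ is.
\end{proof}

\subsection{The obstruction to a boundary}

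Let $Y\subset X_\Sigma$ be the strict transform of $\Pi$. It is the blowup
of $\Pi$ at $\Sigma$, and
\[
 Y\sim H-E,\qquad -K_{X_\Sigma}\sim(n+1)H-(n-1)E.
\]

\begin{proposition}\label{prop:smooth}
Let $q\geq4$ and
$\Sigma=\{[0:1:a_2:\cdots:a_n]\mid a_i\in\F_q\}$. There is a curve class
$\gamma$ on $X=X_\Sigma$ such that
\[
 (K_X+\Delta)\cdot\gamma\geq1
\]
for every effective $\Q$-divisor $\Delta$ with $(X,\Delta)$ log canonical.
\end{proposition}
\begin{proof}
The $q^{n-1}$ points of $\Sigma$ are cut out transversally in $\Pi$ by the
forms $x_i^q-x_ix_1^{q-1}$, for $2\leq i\leq n$. Hence $M=(qH-E)|_Y$ is
base point free. Let $\gamma$ be the image in $X$ of the class
$q^{2-n}M^{n-2}$. On $Y$ one has $H^{n-1}=1$ and
$(-E_s)^{n-1}=-1$, and the mixed products vanish. It follows that
\[
 H\cdot\gamma=1,\qquad E\cdot\gamma=q,\qquad Y\cdot\gamma=1-q.
\]
Write $\Delta=aY+\Delta'$, where $Y$ is not a component of $\Delta'$. Log
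canonicity gives $a\leq1$. The restriction $\Delta'|_Y$ is effective and
$M$ is nef, so $\Delta'\cdot\gamma\geq0$. Therefore
\[
 (K_X+\Delta)\cdot\gamma\geq-(n+1)+(n-1)q-(q-1)=(n-2)q-n.
\]
For $q\geq4$ and $n\geq3$, this is at least $3n-8\geq1$.
\end{proof}

Lemma~\ref{lem:lift} and Proposition~\ref{prop:smooth} prove
Theorem~\ref{thm:examples}(ii). These varieties fail even the conclusion
of Corollary~\ref{cor:approximate}, so none of their int-amplified
endomorphisms is tame.

\subsection{Infinitely many extremal rays}

A smooth rationally connected complex variety with a polarized
endomorphism is of Fano type \cite{Yoshikawa}, so its cone of curves is
polyhedral. This also fails for separable endomorphisms in
characteristic $p$.

\begin{example}
Let $n=3$. A general pencil of cubics in the plane $\Pi$ over
$\overline{\F}_p$ has nine distinct base points, a smooth member, and no
reducible member. Let $\Sigma$ be its base locus, and choose $q$ so that
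these points are $\F_q$-rational. By the Shioda--Tate formula, the
elliptic surface $Y$ has Mordell--Weil rank eight. It therefore contains
infinitely many $(-1)$-curves.

The translation group $\mathbb G_a^3$ acts on $X_\Sigma$, with open orbit
the complement of $Y\cup E$. Borel's fixed point theorem, applied to an
orbit closure in the Hilbert scheme, shows that every curve is numerically
equivalent to an effective sum of invariant curves. These lie in
$Y\cup E$. A curve in $E_s$ is numerically a positive multiple of the line
$E_s\cap Y$. Thus the isomorphism $N_1(Y)\to N_1(X_\Sigma)$ identifies the
two cones of curves. The smooth rational threefold $X_\Sigma$ consequently
has a separable polarized endomorphism and infinitely many extremal rays.
In particular, it is not a Mori dream space.
\end{example}

\section{The remaining questions}\label{sec:questions}

Our counterexamples of degree prime to $p$ are singular, and the
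endomorphisms in our smooth counterexamples have degree a power of $p$.
They do not answer the following question.

\begin{question}
Is a smooth projective variety with a polarized endomorphism of degree
prime to $p$ necessarily of Calabi--Yau type?
\end{question}

Even for tame endomorphisms, Corollary~\ref{cor:approximate} gives only
an approximation to such a structure.

Two other restrictions remain. For nonisolated singularities,
Theorem~\ref{thm:main} assumes a log resolution. This assumption enters
only through Lemma~\ref{lem:bound}, and we have not removed it. Also, for
$p=2$ and $p=3$, the surfaces of Section~\ref{sec:quotient} realize the
degrees congruent to $0$ or $1$ modulo $8$ and $9$, respectively. We have
not proved the equivalence of Corollary~\ref{cor:degrees} for these two
primes.

\begin{thebibliography}{BdFF12}

\bibitem[BdFF12]{BdFF}
S.~Boucksom, T.~de Fernex and C.~Favre,
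\emph{The volume of an isolated singularity},
Duke Mathematical Journal \textbf{161} (2012), 1455--1520.

\bibitem[BG17]{BG}
A.~Broustet and Y.~Gongyo,
\emph{Remarks on log Calabi--Yau structure of varieties admitting
polarized endomorphisms},
Taiwanese Journal of Mathematics \textbf{21} (2017), 569--582.

\bibitem[BH14]{BH}
A.~Broustet and A.~H\"oring,
\emph{Singularities of varieties admitting an endomorphism},
Mathematische Annalen \textbf{360} (2014), 439--456.

\bibitem[CMZ20]{CMZ}
P.~Cascini, S.~Meng and D.-Q.~Zhang,
\emph{Polarized endomorphisms of normal projective threefolds in
arbitrary characteristic},
Mathematische Annalen \textbf{378} (2020), 637--665.

\bibitem[CP19]{CP}
V.~Cossart and O.~Piltant,
\emph{Resolution of singularities of arithmetical threefolds},
Journal of Algebra \textbf{529} (2019), 268--535.

\bibitem[Fav10]{Favre}
C.~Favre,
\emph{Holomorphic self-maps of singular rational surfaces},
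Publicacions Matem\`atiques \textbf{54} (2010), 389--432.

\bibitem[Ful13]{Fulger}
M.~Fulger,
\emph{Local volumes of Cartier divisors over normal algebraic varieties},
Annales de l'Institut Fourier \textbf{63} (2013), 1793--1847.

\bibitem[HZ26]{HuZong}
Z.~Hu and R.~Zong,
\emph{On base change of local stability in positive characteristics},
preprint, arXiv:2001.04083, version of November 2026.

\bibitem[HS01]{HS}
R.~H\"ubl and I.~Swanson,
\emph{Discrete valuations centered on local domains},
Journal of Pure and Applied Algebra \textbf{161} (2001), 145--166.

\bibitem[KT25]{KT}
T.~Kawakami and B.~Totaro,
\emph{Endomorphisms of varieties and Bott vanishing},
Journal of Algebraic Geometry \textbf{34} (2025), 381--405.

\bibitem[Kol13]{Kollar}
J.~Koll\'ar,
\emph{Singularities of the Minimal Model Program},
Cambridge Tracts in Mathematics, vol.~200,
Cambridge University Press, Cambridge, 2013.

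\bibitem[Lor18]{Lorenzini}
D.~Lorenzini,
\emph{Wild quotients of products of curves},
European Journal of Mathematics \textbf{4} (2018), 525--554.

\bibitem[Men20]{Meng}
S.~Meng,
\emph{Building blocks of amplified endomorphisms of normal projective
varieties},
Mathematische Zeitschrift \textbf{294} (2020), 1727--1747.

\bibitem[Nak10]{Nakayama}
N.~Nakayama,
\emph{Separable endomorphisms of surfaces in positive characteristic},
in \emph{Algebraic Geometry in East Asia---Seoul 2008},
Advanced Studies in Pure Mathematics, vol.~60,
Mathematical Society of Japan, Tokyo, 2010, 301--330.

\bibitem[OX12]{OX}
Y.~Odaka and C.~Xu,
\emph{Log-canonical models of singular pairs and its applications},
Mathematical Research Letters \textbf{19} (2012), 325--334.

\bibitem[Ree89]{Rees}
D.~Rees,
\emph{Izumi's theorem},
in \emph{Commutative Algebra (Berkeley, 1987)},
Mathematical Sciences Research Institute Publications, vol.~15,
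Springer, New York, 1989, 407--416.

\bibitem[Ser79]{Serre}
J.-P.~Serre,
\emph{Local Fields},
Graduate Texts in Mathematics, vol.~67, Springer, New York, 1979.

\bibitem[Yas14]{Yasuda}
T.~Yasuda,
\emph{The $p$-cyclic McKay correspondence via motivic integration},
Compositio Mathematica \textbf{150} (2014), 1125--1168.

\bibitem[Yos21]{Yoshikawa}
S.~Yoshikawa,
\emph{Structure of Fano fibrations of varieties admitting an
int-amplified endomorphism},
Advances in Mathematics \textbf{391} (2021), 107964.

\end{thebibliography}
\end{document}
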